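\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate,hyperref}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\I{{\mathcal I}}
\def\cS{{\mathcal S}}
\def\cL{{\mathcal L}}
\def\V{{\mathcal V}}
\def\D{{\mathcal D}}
\def\tr{\operatorname{Tr}}
\def\Var{\operatorname{Var}}
\def\Cov{\operatorname{Cov}}
\def\Id{\mathrm{Id}}
\def\Pprod{{\mathcal P}_{\mathrm{pr}}(\R^n)}

\title{Sharp mean field approximations for log-concave measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We estimate the error of the mean field approximation for an arbitrary probability density proportional to $e^f$ on $\R^n$, with $f$ concave. The error equals a truncated log-determinant of the covariance matrix, up to a universal multiple of the scale-invariant form of $\sum_{i<j}\E_{Q^*}|\partial_{ij}f|^2$, where $Q^*$ is the mean field optimizer. This removes both the strong concavity and the growth assumption from a theorem of Lacker, Mukherjee and Yeung. In their setting we obtain the optimal constant, which is half of theirs, and the optimal dependence on the curvature, which is logarithmic. When the Hessian is bounded we prove upper and lower bounds of the same order. The main tool is a dimension-free contraction inequality for the relative entropy of two log-concave measures along a recentered heat flow.
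\end{abstract}

\maketitle

\section{Introduction}

Many problems in statistical mechanics, Bayesian inference and nonlinear large deviations call for an estimate of the partition function $Z_f=\int_{\R^n}e^{f(x)}dx$ of a probability measure $P(dx)=Z_f^{-1}e^{f(x)}dx$. Write $h(Q)=-\int Q\log Q$ for differential entropy and $H(\cdot\,|\,\cdot)$ for relative entropy. By the Gibbs variational principle, $\log Z_f$ is the supremum of $\int f\,dQ+h(Q)$ over probability measures $Q$. The \emph{mean field approximation} restricts this supremum to the set $\Pprod$ of product measures, and its error is
\begin{equation}\label{def:R}
R_f:=\log Z_f-\sup_{Q\in\Pprod}\Big(\int f\,dQ+h(Q)\Big)=\inf_{Q\in\Pprod}H(Q\,|\,P).
\end{equation}

One line of work, begun by Chatterjee and Dembo \cite{CD} and continued in \cite{Aug,Aus,E18}, bounds $R_f$ by the complexity of the range of $\nabla f$. For quadratic interactions there are spectral bounds \cite{BM}, including a log-determinant bound of Eldan \cite{E20}. Lacker, Mukherjee and Yeung \cite{LMY} showed that concavity can take the place of low complexity. Call $f$ \emph{$\kappa$-concave} if $f+\frac\kappa2|\cdot|^2$ is concave. If $f$ is $C^2$ and $\kappa$-concave with $\kappa>0$, and $|f(x)|\le c_1e^{c_2|x|^2}$ for some $c_2<\kappa/2$, their Theorem 1.1 states that \eqref{def:R} has a unique optimizer $Q^*$ and that
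\begin{equation}\label{LMY}
R_f\le\frac1{2\kappa}\sum_{i=1}^n\E_{Q^*}\Var_{Q^*}(\partial_if\,|\,X_i)\le\frac1{\kappa^2}\sum_{i<j}\E_{Q^*}|\partial_{ij}f|^2 .
\end{equation}
Later work, such as \cite{AL,JCP}, has dealt with the computation of $Q^*$, and we know of no improvement of \eqref{LMY} itself.

The estimate \eqref{LMY} is void when $\kappa=0$, it deteriorates polynomially as $\kappa\to0$, and it has no accompanying lower bound. Its authors also ask whether their growth assumption is needed. This paper addresses all four points.

\subsection{Main results}

Throughout, $f:\R^n\to\R$ is concave and $Z_f<\infty$. We assume nothing else unless we say so. The gradient $\nabla f$ exists almost everywhere.

\begin{proposition}\label{pr:opt}
The infimum in \eqref{def:R} is attained. Any two optimizers are translates of each other, and they coincide if $f$ is strictly concave. Each optimizer $Q^*$ is log-concave, satisfies $f,\nabla f\in L^1(Q^*)$, and solves
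\begin{equation}\label{fp}
Q^*_i(dx_i)\propto\exp\Big(\int f(x)\prod_{j\ne i}Q_j^*(dx_j)\Big)dx_i,\qquad i=1,\dots,n .
\end{equation}
\end{proposition}

Fix an optimizer $Q^*$, and fix any $\sigma_1,\dots,\sigma_n>0$ such that $Q_i^*$ has Poincar\'e constant at most $\sigma_i^2$, meaning $\Var_{Q_i^*}(g)\le\sigma_i^2\,\E_{Q_i^*}|g'|^2$ for all $g$. One can always take $\sigma_i^2=12\Var_{Q^*}(X_i)$, by \cite{Bob}. If $f$ is $\kappa_i$-concave in the single variable $x_i$, then by \eqref{fp} one can take $\sigma_i^2=1/\kappa_i$, which requires no knowledge of $Q^*$. Define
\[
\I:=\sum_{i=1}^n\sigma_i^2\,\E_{Q^*}\Var_{Q^*}(\partial_if\,|\,X_i),\qquad
\cS:=\sum_{i<j}\sigma_i^2\sigma_j^2\,\E_{Q^*}|\partial_{ij}f|^2 .
\]
The second quantity makes sense whenever $f$ is the sum of a $C^2$ function and functions of single coordinates. In that case $\I\le2\cS$, by the Poincar\'e inequality for $\prod_{j\neq i}Q_j^*$. Finally, let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of the normalized covariance matrix $\Sigma:=(\Cov_P(X_i,X_j)/\sigma_i\sigma_j)_{i,j}$, and set
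\[
\cL(\rho):=\frac12\sum_{j=1}^n\log_+(\lambda_j/\rho),\qquad\rho\ge1 .
\]
We write $C$ for universal constants, whose values may differ between statements.

\begin{theorem}\label{th:main}
There are universal constants $C$ and $\rho_0\ge2\pi e$ such that, for every $\rho\ge1$,
\begin{equation}\label{main}
\cL(\rho_0)\le R_f\le\cL(\rho)+\tfrac12(C+\log\rho)\,\I .
\end{equation}
In particular, $0\le R_f-\cL(\rho_0)\le C\,\I$.
\end{theorem}

Neither the dimension nor a curvature parameter appears. If $f$ is $\kappa$-concave and $\sigma_i^2=1/\kappa$, then $\cL\equiv0$, and we recover \eqref{LMY} up to a constant. In general, a crude bound on the covariance is enough to apply the theorem.

\begin{corollary}\label{co:main}
\begin{enumerate}[(1)]
\item $R_f\le C\,\I\log\big(2+\min\{\lambda_1,\tr\Sigma/\I\}\big)$. Hence $R_f=o(n)$ whenever $\I=o(n)$ and $\tr\Sigma=O(n)$.
\item At most $C\I$ eigenvalues of $\Sigma$ exceed $\rho_0^2$. Hence $R_f\le C\I$ whenever $\I<1/C$.
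\end{enumerate}
\end{corollary}

For strongly concave $f$ we find the best constants. For $0<s\le1$ let
\[
\phi(s):=\int_0^\infty\frac{dt}{(1+t)(1+st)^2}=\frac{\log(1/s)-1+s}{(1-s)^2},\qquad\phi(1)=\frac12 .
\]

\begin{theorem}\label{th:sharp}
If $f(x)+\frac s2\sum_ix_i^2/\sigma_i^2$ is concave for some $s\in(0,1]$, then $R_f\le\frac12\phi(s)\,\I$. In particular, if $f$ is $C^2$ and $\kappa$-concave, then
\begin{equation}\label{half}
R_f\le\frac1{4\kappa}\sum_{i=1}^n\E_{Q^*}\Var_{Q^*}(\partial_if\,|\,X_i)\le\frac1{2\kappa^2}\sum_{i<j}\E_{Q^*}|\partial_{ij}f|^2 .
\end{equation}
The constant $\phi(s)$ is optimal for each $s\in(0,1)$, and so are both constants in \eqref{half}.
\end{theorem}

When the Hessian is bounded, we determine the order of $R_f$. The relevant quantity is the squared distance from $f$ to the additively separable functions,
\[
\V:=\inf\Big\{\Var_{Q^*}\Big(f(X)-\sum_{i=1}^ng_i(X_i)\Big):\ g_i\in L^2(Q_i^*)\Big\}.
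\]

\begin{theorem}\label{th:two}
If $f$ is $C^2$ and $-\nabla^2f\le L\operatorname{diag}(\sigma_1^{-2},\dots,\sigma_n^{-2})$ for some $L\ge1$, then
\[
\frac12\cL(\rho_0)+\frac{\V}{80L}\le R_f\le\cL(\rho_0)+CL\,\V .
\]
\end{theorem}

For instance, if $\kappa\,\Id\le-\nabla^2f\le L\kappa\,\Id$, then $R_f$ and $\V$ agree up to a factor $CL$, in every dimension.

\subsection{Overview and proof ideas}

The proof of \eqref{LMY} applies the log-Sobolev inequality for $P$, which can fail for a general log-concave measure. Instead, we normalize $\sigma_i=1$, add Gaussian noise to both $Q^*$ and $P$, and optimize over translations at each time:
\begin{equation}\label{def:F}
F(t):=\min_{a\in\R^n}H\big(Q^**N(a,t\,\Id)\,\big|\,P*N(0,t\,\Id)\big).
\end{equation}
Then $F$ decreases from $R_f$ to $0$, and $F'=-I/2$ for a relative Fisher information $I(t)$. The optimal translation keeps the relative score centered, so that the Poincar\'e inequality for $Q^*$ gives $I(t)\le\I/(1+t)$. Strong concavity contributes a further factor $(1+st)^{-2}$, and Theorem \ref{th:sharp} follows.

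Without strong concavity, the rate $1/(1+t)$ just fails to be integrable. The core of the paper is the contraction inequality
\[
F(\tau)\le\cL(\rho)+41\big(F(\tau)-F(2\tau)\big),\qquad\tau=C_0\rho,
\]
which lets us stop the flow at a time independent of $n$. It rests on two facts. First, $I(t)$ decays strictly faster than $1/t$, up to an error given by the number of directions in which the smoothed potential is flatter than a Gaussian one. Second, each such direction in which $P$ has small variance costs a large amount of relative entropy. The directions of large variance are left out of the flow, and they produce $\cL$.

Several ingredients come from earlier work. The displacement convexity argument for uniqueness is from \cite{LMY}. The function $\phi$ appears in the improved Gaussian log-Sobolev inequality of Fathi, Indrei and Ledoux \cite{FIL}, for centered measures with a Poincar\'e inequality. Wibisono \cite{Wib} computed the derivative of the relative Fisher information along simultaneous heat flows, and obtained faster decay for symmetric measures; our recentering takes the place of symmetry. The conditional measures in Lemma \ref{le:post} are those of Eldan's stochastic localization \cite{E13}, and the treatment of near-equality in the Poincar\'e inequality there is in the spirit of \cite{CF}. The variance of a log-density ratio was proposed as a proxy for relative entropy in \cite{Deh}. The lower bound in \eqref{main} uses the slicing theorem of Klartag and Lehec \cite{KL}. The upper bound uses neither that theorem nor the recently proved Kannan--Lov\'asz--Simonovits conjecture (see \cite{BKL}).

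\subsection{Additional discussion and results}

\subsubsection{The Gaussian case}\label{se:gauss}
Let $0<s<1$ and $f(x)=-\frac12x\cdot(\Id-M)x$, where $M_{ii}=0$ and $M_{ij}=(1-s)/(n-1)$ for $i\ne j$. Then $f$ is $s$-concave, $Q^*$ is the standard Gaussian, and we may take $\sigma_i=1$, so that $\lambda_1=1/s$. As $n\to\infty$,
\[
\I=2\cS\to(1-s)^2,\qquad R_f=-\tfrac12\log\det(\Id-M)\to\tfrac12(1-s)^2\phi(s).
\]
This proves that $\phi(s)$ is optimal. Taking $\kappa=s\to1$ proves that the constants in \eqref{half} are optimal. Taking $s\to0$ shows that $\cL$ cannot be dropped from \eqref{main}, and (with $\rho=\lambda_1$) that the coefficient $1/2$ of $\log\rho$ cannot be reduced. In this limit $R_f\sim\frac12\log(1/s)$, whereas \eqref{LMY} is of order $s^{-2}$.

\subsubsection{The variance does not suffice in general}
One might hope to replace $\I$ by $\V$ in Theorem \ref{th:main}. This is impossible, so the upper bound of Theorem \ref{th:two} needs some regularity assumption.

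\begin{proposition}\label{pr:cube}
Let $n\ge2$ and $f(x)=-n\|x\|_\infty$. Then $\cL(\rho_0)=0$ and $\V\le\pi^2/3$, but $R_f=\frac12\log n+O(1)$.
\end{proposition}

\subsubsection{What is not claimed}
Under its growth assumption, \cite{LMY} also shows that $Q^*$ has full support and is the only solution of \eqref{fp}. We do not extend these two statements, and our bounds do not need them. We have not optimized the universal constants, nor the dependence on $L$ in Theorem \ref{th:two}.

\subsection{Outline of the paper}
Section \ref{se:app} gives an application. Section \ref{se:proof} proves Proposition \ref{pr:opt}, Theorem \ref{th:main} and Corollary \ref{co:main}. Section \ref{se:rest} proves Theorems \ref{th:sharp} and \ref{th:two} and Proposition \ref{pr:cube}.

\section{Application to Bayesian linear regression}\label{se:app}

Consider the model $y=\mathbf X\beta+\varepsilon$, with $\varepsilon\sim N(0,\nu^2\Id)$. The coordinates of $\beta\in\R^p$ are i.i.d.\ with prior $\pi\propto e^g$, where $g:\R\to\R$ is concave. The posterior is proportional to $e^{f_y}$, with $f_y(\beta)=\sum_ig(\beta_i)-|y-\mathbf X\beta|^2/2\nu^2$. Let $J=\mathbf X^\top\mathbf X$, and assume $J_{ii}>0$ for all $i$. The corresponding result of \cite{LMY} needs $f_y$ to be strongly concave. Here $J$ may be singular while $\pi$ is, for example, the Laplace prior.

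\begin{corollary}
Let $S=\sum_{i<j}J_{ij}^2/(J_{ii}J_{jj})$. If $y$ is drawn from the model, then
\[
\E R_{f_y}\le CS\log\Big(2+\frac{\Var(\pi)\tr J}{\nu^2S}\Big).
\]
If $S<1/C$, then $R_{f_y}\le CS$ for every $y$.
\end{corollary}

\begin{proof}
Take $\sigma_i^2=\nu^2/J_{ii}$, so that $\I\le2\cS=2S$. The law of total variance gives $\E\tr\Sigma\le m:=\Var(\pi)\tr J/\nu^2$. Apply \eqref{main} with $\rho=1+m/S$, and use $\cL(\rho)\le\tr\Sigma/2\rho$. The last claim is Corollary \ref{co:main}(2).
\end{proof}

\section{Proof of the main theorem}\label{se:proof}

We use the following standard facts \cite{BGL,BL}. Log-concavity is preserved by convolution and by linear images, and $\kappa$-log-concavity by orthogonal projections. A $\kappa$-log-concave measure $\pi$ has Poincar\'e constant at most $1/\kappa$ and satisfies the log-Sobolev inequality
\[
H(\nu\,|\,\pi)\le\frac1{2\kappa}\int\Big|\nabla\log\frac{d\nu}{d\pi}\Big|^2d\nu,
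\]
where the gradient may be taken in the weak sense. Poincar\'e constants tensorize, are subadditive under convolution, and do not increase under orthogonal projection.

The variance of a random vector is the trace of its covariance, and $\|\cdot\|$ is the Hilbert--Schmidt norm. We set $V:=\log Z_f-f$. All our statements are invariant under rescaling of the coordinates, so once Proposition \ref{pr:opt} is proved we assume $\sigma_i=1$. Then $Q^*$ has Poincar\'e constant at most $1$, and $\Sigma=\Cov(P)$.

\subsection{Proof of Proposition \ref{pr:opt}}
Since $V$ is convex and $e^{-V}$ is integrable, $V(x)\ge c|x|-c'$ for some $c,c'>0$. Thus $e^{-V/2}$ is integrable. By the Gibbs variational principle, $H(Q\,|\,P)<\infty$ then implies $\E_QV<\infty$, and so $H(Q\,|\,P)=\E_QV-h(Q)$ with both terms finite. This justifies \eqref{def:R}. The infimum is finite, and it is attained because $\Pprod$ is weakly closed and $H(\cdot\,|\,P)$ has compact sublevel sets.

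Let $X\sim Q^*$. The function $\widehat V_i(x_i)=\E V(x_i,(X_j)_{j\ne i})\in(-\infty,\infty]$ is convex, finite $Q_i^*$-a.e., and at least $c|x_i|-c'$. As $Q_i^*$ minimizes $\nu\mapsto\int\widehat V_i\,d\nu-h(\nu)$, it is proportional to $e^{-\widehat V_i}$. This gives \eqref{fp} and log-concavity.

Write a second optimizer as the law of $X'=(T_i(X_i))_i$, with $T_i$ increasing and $C^1$ in the interior of the support of $Q_i^*$. The vector $(X+X')/2$ has independent coordinates, and
\[
h\Big(\frac{X+X'}2\Big)-\frac{h(X)+h(X')}2=\sum_i\E\log\frac{1+T_i'(X_i)}{2\sqrt{T_i'(X_i)}}\ge0 .
\]
Optimality and the convexity of $V$ force $T_i'\equiv1$, so $X'-X$ is constant. The constant is zero if $V$ is strictly convex.

Now let $\xi(x)=(\xi_i(x_i))_i$, with each $\xi_i$ smooth, bounded and Lipschitz. For small $\delta>0$, the vector $X^\delta=(1-\delta)X+\delta\xi(X)$ has independent coordinates and entropy $h(X)+\sum_i\E\log(1-\delta+\delta\xi_i'(X_i))$. By convexity, $(V(X^\delta)-V(X))/\delta$ decreases to $\nabla V(X)\cdot(\xi(X)-X)$ as $\delta\downarrow0$, and it is at most the integrable variable $V(\xi(X))-V(X)$. Optimality and monotone convergence give
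\[
\E\big[\nabla V(X)\cdot(\xi(X)-X)\big]\ge\sum_i\E\xi_i'(X_i)-n .
\]
In particular, the integrand on the left is integrable. The choices $\xi=0$ and $\xi=e_i$ show that $\nabla V(X)\cdot X$ and $\partial_iV(X)$ are integrable, which completes the proof. \qed

\smallskip
Replacing $\xi$ by $r\xi$ in the last display and sending $r\to\pm\infty$ gives $\E[\nabla V(X)\cdot\xi(X)]=\sum_i\E\xi_i'(X_i)$. Hence the density $q$ of $Q^*$ is weakly differentiable on all of $\R^n$, with
\begin{equation}\label{stein}
\nabla q=-q\,b,\qquad b_i(x):=\E_{Q^*}[\partial_iV\,|\,X_i=x_i].
\end{equation}
This identity takes the place of the growth assumption in \cite{LMY}.

\subsection{The recentered heat flow}\label{se:flow}

\begin{lemma}\label{le:post}
Let $\mu$ be a log-concave density and $e^{-W}=\mu*N(0,\Id)$. Let $A(y)$ be the covariance of the probability measure $\mu_y(dx)\propto e^{-|x-y|^2/2}\mu(dx)$. Then $\nabla^2W=\Id-A$ and $0\le A<\Id$, and each derivative of $W$ of order at least two is bounded. For every vector $w$ and symmetric matrix $M$,
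\begin{equation}\label{third}
|\tr(M\,\partial_wA)|\le2\sqrt{w\cdot(\Id-A)w}\,\sqrt{\tr(MAM)} .
\end{equation}
\end{lemma}

\begin{proof}
The derivatives of $|y|^2/2-W(y)$ are the cumulants of $\mu_y$. Those of order at least two are bounded because $\mu_y$ is $1$-log-concave. For the same reason, the bilinear form
\[
\mathcal E(g_1,g_2)=\E_{\mu_y}[\nabla g_1\cdot\nabla g_2]-\Cov_{\mu_y}(g_1,g_2)
\]
is positive semidefinite. With $\bar x$ the mean of $\mu_y$, take $\ell(x)=w\cdot(x-\bar x)$ and $g(x)=(x-\bar x)\cdot M(x-\bar x)$. Then
\[
\mathcal E(\ell,\ell)=w\cdot(\Id-A)w,\qquad\mathcal E(g,g)\le4\tr(MAM),\qquad\mathcal E(\ell,g)=-\tr(M\,\partial_wA).
\]
So \eqref{third} is the Cauchy--Schwarz inequality. If $\mathcal E(\ell,\ell)=0$, then $\mathcal E(\ell,\cdot)=0$, that is, $\partial_w\mu_y=-\ell\mu_y$ in the sense of distributions. Then $\partial_w\mu$ is a constant multiple of $\mu$, which for a probability density forces $w=0$.
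\end{proof}

We need the flow \eqref{def:F} in a version that acts only on some directions. Fix $\tau>0$ and a subspace $K\subset\R^n$ of dimension $N$. Let $\Pi_K$ and $\Pi_\perp$ be the orthogonal projections onto $K$ and $K^\perp$; subscripts $K$ and $\perp$ denote the corresponding components. For $t>0$ set
\[
\Gamma_t=\tau\Pi_K+t\Pi_\perp,\qquad e^{-W_t}=P*N(0,\Gamma_t),\qquad Y_t=X_\perp+\sqrt t\,Z,
\]
where $X\sim Q^*$ and $Z$ is an independent standard Gaussian in $K^\perp$. Let $e^{-U_t}$ be the density of $Y_t$ on $K^\perp$. Let $e^{-\psi}$ be the marginal of $e^{-W_t}$ on $K$, which does not depend on $t$. Define
\[
\Phi(t):=\min_{a\in\R^n}\E W_t(Y_t+a)-h(Y_t),\qquad\Psi(t):=\Phi(t)-\min\psi .
\]
On a zero-dimensional space, potentials and entropies are zero. Thus $\Phi=\Psi=F$ when $K=\{0\}$.

By Lemma \ref{le:post} and scaling, the function being minimized is smooth, coercive, and has a positive definite Hessian. Its minimizer $a(t)$ is therefore unique and smooth in $t$. For $z\in K^\perp$ define
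\[
v_t(z)=\nabla_\perp W_t(z+a(t))-\nabla U_t(z),\qquad w_t(z)=v_t(z)-a'(t),\qquad I(t)=\E|v_t(Y_t)|^2 .
\]
Inside expectations, $W_t$ and its derivatives are evaluated at $Y_t+a(t)$, and the other functions at $Y_t$.

\begin{lemma}\label{le:flow}
We have $\E v_t=0$, $\E[\nabla^2W_t\,w_t]=0$, and
\begin{equation}\label{flow}
\Phi'=-\tfrac12I,\qquad I'=-\E\|\nabla v_t\|^2-2\,\E[w_t\cdot\nabla^2W_t\,w_t].
\end{equation}
Moreover, $(1+t)I(t)$ is nonincreasing, and $\Psi(t)$ decreases to $0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
On $K^\perp$, let $\D=\partial_t-\frac12\Delta+\nabla U_t\cdot\nabla$. For smooth $g$ with derivatives of polynomial growth, integration by parts gives
\[
\frac d{dt}\E g(t,Y_t)=\E\Big[\partial_tg+\frac12\Delta g\Big]=\E\,\D g .
\]
Lemma \ref{le:post} provides this growth for all functions below, locally uniformly in $t>0$. We also have $\D|g|^2=2g\cdot\D g-\|\nabla g\|^2$.

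Let $u(t,z)=W_t(z+a(t))-U_t(z)$, so that $\Phi=\E u$. The heat equation reads $\partial_tW_t=\frac12\Delta_\perp W_t-\frac12|\nabla_\perp W_t|^2$, and likewise for $U_t$. It yields
\begin{equation}\label{Dv}
\D u=-\tfrac12|v_t|^2+a'\cdot\nabla W_t,\qquad\D\big[\nabla W_t(\cdot+a(t))\big]=-\nabla^2W_t\,w_t,\qquad\D\nabla U_t=0 .
\end{equation}
Optimality of $a(t)$ means $\E\nabla W_t=0$. This gives $\E v_t=0$ and $\Phi'=-I/2$, and differentiating it in $t$ gives $\E[\nabla^2W_t\,w_t]=0$. Hence
\[
\E[v_t\cdot\D v_t]=-\E[v_t\cdot\nabla^2W_t\,w_t]=-\E[w_t\cdot\nabla^2W_t\,w_t],
\]
and \eqref{flow} follows. Since $Y_t$ has Poincar\'e constant at most $1+t$ and $v_t$ is centered, $I'\le-I/(1+t)$.

Finally, let $X'\sim P$, and let $\pi_m$ be the conditional law of $X'_\perp$ given that $X'_K$ plus independent $N(0,\tau\Pi_K)$ noise equals $m$. Then
\[
\E W_t(Y_t+a)-h(Y_t)=\psi(a_K)+H\big(\mathrm{Law}(Y_t+a_\perp)\,\big|\,\pi_{a_K}*N(0,t\Pi_\perp)\big).
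\]
So $\Psi\ge0$. Choose $a\in K$ minimizing $\psi$, and let $X''\sim\pi_a$. Joint convexity of relative entropy gives $\Psi(t)\le\E|X_\perp-X''|^2/2t\to0$.
\end{proof}

\begin{lemma}\label{le:start}
Suppose $\I<\infty$ and $K=\{0\}$. Then $F(0+)=R_f$ and $I(t)\le\I/(1+t)$.
\end{lemma}

\begin{proof}
Fix $a\in\R^n$ and $t>0$. Compare the law of $(X,Y)$, where $X\sim Q^*$ and $Y=X+a+\sqrt tZ$, with the law of $(X',Y')$, where $X'\sim P$ and $Y'=X'+\sqrt tZ$. Let $\nu_y$ and $\pi_y$ be the respective conditional laws of the first variable given the second. The chain rule, applied in both orders, gives
\[
R_f+\frac{|a|^2}{2t}=H\big(\mathrm{Law}(Y)\,|\,\mathrm{Law}(Y')\big)+\E H(\nu_Y\,|\,\pi_Y).
\]
The measure $\pi_y$ is $(1/t)$-log-concave. By \eqref{stein}, $\nabla\log(d\nu_y/d\pi_y)=\nabla V-b-a/t$. Since $\nabla V-b$ has mean zero and second moment $\I$ under $Q^*$, the log-Sobolev inequality gives
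\[
\E H(\nu_Y\,|\,\pi_Y)\le\frac t2\,\I+\frac{|a|^2}{2t}.
\]
The terms in $a$ cancel, so $F(t)\ge R_f-t\I/2$. Also $F(t)\le R_f$, by data processing. Thus $F(0+)=R_f$. As $I$ is nonincreasing, $tI(t)/2\le R_f-F(t)\le t\I/2$. Hence $I(0+)\le\I$, and Lemma \ref{le:flow} finishes the proof.
\end{proof}

\subsection{Flat directions}\label{se:flat}

This subsection concerns a single time, rescaled so that the noise is standard. Let $\mu$, $W$ and $A$ be as in Lemma \ref{le:post}, and fix $a\in\R^n$. Let $Y=X+Z$, where $X$ is a log-concave random vector in $K^\perp$ and $Z$ is an independent standard Gaussian in $K^\perp$. Let $e^{-U}$ be the density of $Y$. Inside expectations, $A$ stands for $A(Y+a)$.

Set $\theta=1/400$. Let $K'\subset K^\perp$ be the span of the eigenvectors of $\Pi_\perp\E[A]\Pi_\perp$ with eigenvalue greater than $\theta$, and let $N'=\dim K'$. These are the \emph{flat directions}.

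\begin{lemma}\label{le:diss}
Suppose $X$ has Poincar\'e constant at most $\delta=1/100$, and that $v(z)=\nabla_\perp W(z+a)-\nabla U(z)$ satisfies $\E v(Y)=0$. Let $w=v-c$, for any $c\in\R^n$, and set
\[
k=\E|v|^2,\qquad G=\E\|\nabla v\|^2,\qquad B=\E[w\cdot(\Id-A)w].
\]
Then $G+2B\ge\frac{11}{10}k-2N'$.
\end{lemma}

\begin{proof}
Let $M=\E\nabla v$, a symmetric matrix on $K^\perp$, extended by zero on $K$. By Lemma \ref{le:post}, $-\Id\le M\le\Id$. Set $T=\E\tr(MAM)$. Since $\Pi_\perp\E[A]\Pi_\perp\le\theta\,\Id+\Pi_{K'}$ and $\|M\|^2\le G$,
\begin{equation}\label{T}
T\le\|M\|^2,\qquad T\le\theta G+N' .
\end{equation}

The Poincar\'e inequality for $Y$ gives $k\le(1+\delta)G$. We first improve this when $M$ is small. Let $\bar v(x)=\E v(x+Z)$. The Hermite expansion in $Z$ gives
\[
\Var v(x+Z)\le\tfrac12\E\|\nabla v(x+Z)\|^2+\tfrac12\|\nabla\bar v(x)\|^2,\qquad\|\nabla^2\bar v(x)\|^2\le\E\|\nabla v(x+Z)\|^2 .
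\]
The Poincar\'e inequality for $X$ gives $\Var\bar v(X)\le\delta G$ and $\E\|\nabla\bar v(X)\|^2\le\|M\|^2+\delta G$. By the law of total variance,
\begin{equation}\label{hermite}
2k\le(1+3\delta)G+\|M\|^2 .
\end{equation}

Next we bound $\|M\|^2$. Integrate by parts in $Z$, and use the symmetry of the tensor $\nabla A=-\nabla^3W$:
\begin{align*}
\|M\|^2=\E[w\cdot MZ]&=\E[w\cdot(\Id-A)MZ]+\E[w\cdot AMZ]\\
&=\E[w\cdot(\Id-A)MZ]+\E\tr(M\,\partial_wA)+\E\tr(\nabla v\,AM).
\end{align*}
By Cauchy--Schwarz, \eqref{third} and $A^2\le A\le\Id$, the three terms are at most $\sqrt B\,\|M\|$, $2\sqrt{BT}$ and $\sqrt{GT}$. Using \eqref{T}, we find $\|M\|^2\le3\sqrt B\,\|M\|+\sqrt{GT}$, and therefore
\[
\|M\|^2\le9B+2\sqrt{GT},\qquad\sqrt{GT}\le\tfrac1{20}G+\sqrt{GN'}\le\tfrac1{10}G+5N' .
\]
Insert these bounds in \eqref{hermite}. Adding $\frac29$ times the result to $\frac79$ times the inequality $k\le(1+\delta)G$ gives
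\[
\tfrac{11}9k\le\big(1+3\delta+\tfrac2{45}\big)G+2B+\tfrac{20}9N'\le\tfrac{10}9(G+2B)+\tfrac{20}9N' .\qedhere
\]
\end{proof}

To bound $N'$, we need to know that variance produces entropy.

\begin{lemma}\label{le:ent}
Let $\xi$ be a $1$-log-concave random vector in $\R^d$, and let $Z'$ be an independent standard Gaussian. For $\epsilon>0$,
\[
h(\xi+\sqrt\epsilon Z')\ge\tfrac d2\log(2\pi e\epsilon)+\tfrac12\Var(\xi)\log(1+1/\epsilon).
\]
\end{lemma}

\begin{proof}
Let $\eta_s=\xi+Z'/\sqrt s$, $A_s=\Cov(\xi\,|\,\eta_s)$ and $\mathsf m(s)=\E\tr A_s$. The I-MMSE identity \cite{GSV} states that
\[
h(\xi+\sqrt\epsilon Z')-h(\sqrt\epsilon Z')=\frac12\int_0^{1/\epsilon}\mathsf m(s)\,ds .
\]
The map $y\mapsto\E[\xi\,|\,\eta_s=y]$ has Jacobian $sA_s$, where $A_s\le\Id/(1+s)$. Also $\eta_s$ has Poincar\'e constant at most $1+1/s$. Hence
\[
\Var(\xi)-\mathsf m(s)=\Var\big(\E[\xi\,|\,\eta_s]\big)\le s(1+s)\,\E\tr A_s^2\le s\,\mathsf m(s).
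\]
Thus $\mathsf m(s)\ge\Var(\xi)/(1+s)$, and it remains to integrate.
\end{proof}

\begin{lemma}\label{le:few}
Suppose $\Pi_\perp\Cov(\mu)\Pi_\perp\le\epsilon\,\Id$ and $\alpha:=\epsilon^{\theta/8}\le1/2$. Let $e^{-\psi}$ be the marginal of $e^{-W}$ on $K$, and let $\Psi=\E W(Y+a)-h(Y)-\min\psi$. Then
\[
N'\le2\alpha(\Psi+2N).
\]
\end{lemma}

\begin{proof}
Let $\xi\sim\mu$. Let $\eta$ be $\xi$ plus standard Gaussian noise in $\R^n$, so that $\eta$ has density $e^{-W}$. Let $\zeta$ be $\xi_{K'}$ plus independent $N(0,\epsilon\Pi_{K'})$ noise. The joint density $p$ of $(\eta_K,\zeta)$ is log-concave. Independently of these variables, generate $\zeta'$ by first sampling $Y$, and then sampling from the conditional law of $\zeta$ given $\eta=Y+a$.

That conditional law is a $1$-log-concave marginal of $\mu_{Y+a}$, convolved with $N(0,\epsilon\Pi_{K'})$. Concavity of entropy, Lemma \ref{le:ent} and the definition of $K'$ give
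\[
h(\zeta')\ge\tfrac{N'}2\log(2\pi e\epsilon)+\tfrac{N'}2\theta\log(1/\epsilon).
\]
On the other hand, $\Cov(\zeta)\le2\epsilon\,\Id$, so $h(\zeta)\le\frac{N'}2\log(4\pi e\epsilon)$. Therefore
\begin{equation}\label{gap}
h(\zeta')-h(\zeta)\ge\tfrac{N'}2\big(8\log(1/\alpha)-\log2\big).
\end{equation}

We now bound the same difference from above. Write $m=a_K$. By data processing,
\[
H\big(\mathrm{Law}(\zeta')\,|\,\mathrm{Law}(\zeta\,|\,\eta_K=m)\big)\le H\big(\mathrm{Law}(Y+a_\perp)\,|\,\mathrm{Law}(\eta_\perp\,|\,\eta_K=m)\big).
\]
Add $\psi(m)$ to both sides, and use $\min\psi\le\E\psi(\eta_K)=h(\eta_K)$. This yields
\[
-\E\log p(m,\zeta')\le h(\zeta')+\Psi+h(\eta_K).
\]
Consider $\omega=(1-\alpha)(\eta_K,\zeta)+\alpha(m,\zeta')$. Nonnegativity of relative entropy, convexity of $-\log p$ and subadditivity of entropy give
\[
h(\omega)\le-\E\log p(\omega)\le(1-\alpha)\big(h(\eta_K)+h(\zeta)\big)+\alpha\big(h(\zeta')+\Psi+h(\eta_K)\big).
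\]
Since conditioning reduces entropy,
\[
h(\omega)\ge h(\omega_K)+h(\omega_{K'}\,|\,\eta_K,\zeta)=h(\eta_K)+N\log(1-\alpha)+h(\zeta')+N'\log\alpha .
\]
Comparing the two bounds, and using $-\log(1-\alpha)\le2\alpha$, we get
\[
(1-\alpha)\big(h(\zeta')-h(\zeta)\big)\le\alpha(\Psi+2N)+N'\log(1/\alpha).
\]
With \eqref{gap} and $\alpha\le1/2$, this gives $N'\big(\log(1/\alpha)-\frac14\log2\big)\le\alpha(\Psi+2N)$. The factor multiplying $N'$ is at least $\frac34\log2>\frac12$.
\end{proof}

\subsection{The contraction inequality}

\begin{proposition}\label{pr:contr}
There is a universal constant $C_0\ge1$ such that, for every $\rho\ge1$ and $\tau=C_0\rho$,
\[
F(\tau)\le\cL(\rho)+41\big(F(\tau)-F(2\tau)\big).
\]
\end{proposition}

\begin{proof}
Let $\beta=\theta/8$, and define $\epsilon_0$ by $\epsilon_0^\beta=\beta/40$. Set $r=e^{672}\rho$ and $\tau=r/\epsilon_0$. Let $K$ be the span of the eigenvectors of $\Cov(P)$ with eigenvalue greater than $r$. We run the flow of Section \ref{se:flow} with this $K$ and $\tau$.

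\emph{Step 1: Contraction for $\Psi$.} Let $k(t)=tI(t)$. Fix $t\ge\tau$ and apply the linear map $\Gamma_t^{-1/2}$. This puts us in the setting of Section \ref{se:flat}, with $\mu$ the image of $P$ and $\epsilon=r/t\le\epsilon_0$. The Poincar\'e constant of $X_\perp/\sqrt t$ is at most $1/t\le1/100$. The value of $\Psi$ is unchanged, as $\Phi$ and $\psi$ both decrease by $\frac N2\log\tau$. The field $v$ of Lemma \ref{le:diss} is $\sqrt t\,v_t$, and we take $w=t\,\Gamma_t^{-1/2}w_t$, which differs from $v$ by a constant. Then \eqref{flow} becomes $tk'=k-G-2B$. Lemmas \ref{le:diss} and \ref{le:few} give
\[
tk'(t)\le-\tfrac1{10}k(t)+4(r/t)^\beta\big(\Psi(t)+2N\big),\qquad t\ge\tau .
\]
Integrate against $dt/t$ over $[2\tau,\infty)$. We have $\int_{2\tau}^\infty k\,dt/t=2\Psi(2\tau)$ and $\int_{2\tau}^\infty4(r/t)^\beta dt/t\le1/10$. As $k\ge0$ and $\Psi$ is nonincreasing,
\[
0\le k(2\tau)-\tfrac15\Psi(2\tau)+\tfrac1{10}\big(\Psi(2\tau)+2N\big).
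\]
That is, $\Psi(2\tau)\le10k(2\tau)+2N$. Since $I$ is nonincreasing, $k(2\tau)\le4(\Phi(\tau)-\Phi(2\tau))$. Hence
\begin{equation}\label{step1}
\Psi(\tau)\le41\big(\Phi(\tau)-\Phi(2\tau)\big)+2N .
\end{equation}

\emph{Step 2: Comparison of $\Phi$ with $F$.} Let $\widetilde F(t)=\min_aH(Q^**N(a,\Gamma_t)\,|\,P*N(0,\Gamma_t))$. We claim that
\begin{equation}\label{step2}
\big|\widetilde F(t)-\Phi(t)+\tfrac N2\log\tau\big|\le4N,\qquad t\ge\tau .
\end{equation}
Apply $\Gamma_t^{-1/2}$ again. Let $\widetilde Y$ be the image of a sample of $Q^**N(0,\Gamma_t)$, translated to have mean zero. Its Poincar\'e constant is at most $2$, and
\[
\widetilde F(t)=\min_a\E W(\widetilde Y+a)-h(\widetilde Y),\qquad\Phi(t)-\tfrac N2\log\tau=\min_a\E W(\widetilde Y_\perp+a)-h(\widetilde Y_\perp).
\]
Because $0\le\nabla^2W\le\Id$,
\[
0\le W(\widetilde Y+a)-W(\widetilde Y_\perp+a)-\nabla_KW(\widetilde Y_\perp+a)\cdot\widetilde Y_K\le\tfrac12|\widetilde Y_K|^2 .
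\]
By the Poincar\'e inequality, $\widetilde Y_K$ and $\nabla_KW(\widetilde Y_\perp+a)$ each have variance at most $2N$. Thus $\E[W(\widetilde Y+a)-W(\widetilde Y_\perp+a)]\in[-2N,3N]$ for every $a$. Also $h(\widetilde Y)-h(\widetilde Y_\perp)=h(\widetilde Y_K\,|\,\widetilde Y_\perp)$ lies between $\frac N2\log(2\pi e)$ and $\frac N2\log(4\pi e)$, hence in $[0,2N]$. This proves \eqref{step2}.

\emph{Step 3: Conclusion.} We have $\widetilde F(\tau)=F(\tau)$, and $\widetilde F(2\tau)\ge F(2\tau)$ by data processing. So \eqref{step2} gives
\[
\Phi(\tau)-\Phi(2\tau)\le F(\tau)-F(2\tau)+8N .
\]
Next, $\min\psi$ is at most the entropy of $e^{-\psi}$, and hence at most that of the Gaussian with the same covariance. Since $\tau\ge r$,
\[
\min\psi-\frac N2\log\tau\le\frac12\sum_{j\le N}\log\big(2\pi e(1+\lambda_j/\tau)\big)\le\cL(r)+2N .
\]
Combining these two bounds with \eqref{step1} and \eqref{step2},
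\[
F(\tau)\le\Psi(\tau)+\cL(r)+6N\le41\big(F(\tau)-F(2\tau)\big)+\cL(r)+336N .
\]
Finally, $\cL(r)+336N\le\cL(\rho)$ by the choice of $r$.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
For the upper bound we may assume $\I<\infty$. With $\tau=C_0\rho$, Lemma \ref{le:start} gives
\[
R_f-F(\tau)\le\tfrac12\I\log(1+\tau),\qquad F(\tau)-F(2\tau)\le\tfrac12\I\log2 .
\]
Proposition \ref{pr:contr} then yields the upper bound in \eqref{main}, with $C=\log(2C_0)+41\log2$.

For the lower bound we use the slicing theorem \cite{KL} in its equivalent functional form (see \cite{Ball,K06}): there is a universal $c_0\ge1$ such that every log-concave density $p$ on $\R^N$ satisfies
\[
\sup p\le c_0^N(\det\Cov(p))^{-1/2}.
\]
Let $\rho_0=2\pi ec_0^2$, and let $K$ be the span of the $N$ eigenvectors of $\Cov(P)$ with eigenvalue greater than $\rho_0$. Let $p$ and $Q_K^*$ be the marginals of $P$ and $Q^*$ on $K$. Since $\Cov(Q^*)\le\Id$,
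\[
R_f\ge H(Q_K^*\,|\,p)\ge-h(Q_K^*)-\log\sup p\ge\frac12\sum_{j\le N}\log\lambda_j-\frac N2\log(2\pi ec_0^2)=\cL(\rho_0).
\]
\qed

\subsection{Proof of Corollary \ref{co:main}}
For (1), apply \eqref{main} with $\rho=\max\{1,\lambda_1\}$, for which $\cL(\rho)=0$, and with $\rho=1+\tr\Sigma/\I$, for which $\cL(\rho)\le\tr\Sigma/2\rho\le\I/2$. For (2), the two sides of \eqref{main} give $\cL(\rho_0)-\cL(\rho_0^2)\le C\I$. Each eigenvalue above $\rho_0^2$ contributes $\frac12\log\rho_0$ to this difference, and the others contribute nonnegative amounts. If there is no such eigenvalue, apply \eqref{main} with $\rho=\rho_0^2$. \qed

\section{Proofs of the remaining results}\label{se:rest}

In the first two subsections, $\sigma_i=1$, and we use the flow of Section \ref{se:flow} with $K=\{0\}$.

\subsection{Proof of Theorem \ref{th:sharp}}
Assume $\I<\infty$. The measure $P_{t,y}(dx)\propto e^{-|x-y|^2/2t}P(dx)$ is $(s+1/t)$-log-concave, so
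\[
\nabla^2W_t(y)=t^{-1}\Id-t^{-2}\Cov(P_{t,y})\ge\frac s{1+st}\,\Id .
\]
As $v_t$ is centered, $\E|w_t|^2=I(t)+|a'(t)|^2\ge I(t)$. Thus \eqref{flow} gives
\[
I'\le-\Big(\frac1{1+t}+\frac{2s}{1+st}\Big)I .
\]
With Lemma \ref{le:start}, this implies $I(t)\le\I\,(1+t)^{-1}(1+st)^{-2}$. Hence $R_f=\frac12\int_0^\infty I\,dt\le\frac12\phi(s)\I$. In the original coordinates, the choice $\sigma_i^2=1/\kappa$ and $s=1$ gives \eqref{half}. Optimality was shown in Section \ref{se:gauss}. \qed

\subsection{Proof of Theorem \ref{th:two}}
Now $0\le\nabla^2V\le L\,\Id$, so $\I<\infty$. By \eqref{fp}, $Q^*=e^{-U}$ with $U$ of class $C^2$ and $0\le\nabla^2U\le L\,\Id$. Up to a constant, $U$ is the orthogonal projection of $V$ in $L^2(Q^*)$ onto the additively separable functions. So $\V=\Var_{Q^*}(u_0)$, where $u_0=V-U$. The Hessian bounds persist along the flow, because $\nabla^2W_t(y)=\E_{P_{t,y}}\nabla^2V-\Cov_{P_{t,y}}(\nabla V)$, and likewise for $U_t$.

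We compare $v_t$ with its linearization. Let $m_t(y)=\E[u_0(X)\,|\,Y_t=y]$ and $J(t)=\E|\nabla m_t(Y_t)|^2$. The function $m_te^{-U_t}$ solves the heat equation, which gives
\[
\D m_t=0,\qquad\D\nabla m_t=-\nabla^2U_t\,\nabla m_t .
\]
Hence $\frac d{dt}\Var m_t(Y_t)=-J(t)$, and $J$ is nonincreasing. Set $t_0=1/(3L)$, and define $\bar I=\int_0^{t_0}I\,dt$ and $\bar J=\int_0^{t_0}J\,dt$. Then $\V=\bar J+\Var m_{t_0}(Y_{t_0})$. By the Poincar\'e inequality, the last term is at most $(1+t_0)J(t_0)\le(1+3L)\bar J$. Therefore
\begin{equation}\label{JV}
\bar J\le\V\le5L\bar J .
\end{equation}

Let $g_t=v_t-\nabla m_t$. We check that $\E|g_t(Y_t)|^2\to0$ as $t\to0$. With $Q_{t,y}$ the law of $X$ given $Y_t=y$,
\[
\nabla W_t(y)=\E_{P_{t,y}}\nabla V,\qquad\nabla U_t(y)=\E_{Q_{t,y}}\nabla U,\qquad\nabla m_t(y)=\E_{Q_{t,y}}\nabla u_0-\Cov_{Q_{t,y}}(u_0,\nabla U).
\]
The measures $P_{t,y}$ and $Q_{t,y}$ are $(1/t)$-log-concave, with means $y-t\nabla W_t(y)$ and $y-t\nabla U_t(y)$. Since $\nabla V$ and $\nabla U$ are Lipschitz, the three functions converge locally uniformly to $\nabla V$, $\nabla U$ and $\nabla u_0$, with a linear growth bound uniform in $t\le t_0$. It remains to see that $a(t)\to0$. The convex functions $a\mapsto\E W_t(Y_t+a)$ have gradients converging to that of $a\mapsto\E V(X+a)$. This last function is minimized at $0$, and it is strictly convex because $Q^*$ has full support and $e^{-V}$ is integrable. So the minimizers converge to $0$.

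By \eqref{Dv}, $\D g_t=-\nabla^2W_t\,w_t+\nabla^2U_t\,\nabla m_t$. Since $\E[\nabla^2W_t\,w_t]=0$ and $v_t-w_t$ is constant,
\[
\E|\nabla^2W_t\,w_t|^2\le L\,\E[w_t\cdot\nabla^2W_t\,w_t]\le L\,\E[v_t\cdot\nabla^2W_t\,v_t]\le L^2I(t).
\]
From $\frac d{dt}\E|g_t|^2\le2\E[g_t\cdot\D g_t]$ we deduce, for $t\le t_0$,
\[
\big|I(t)^{1/2}-J(t)^{1/2}\big|\le(\E|g_t|^2)^{1/2}\le L\int_0^{t_0}\big(I(s)^{1/2}+J(s)^{1/2}\big)ds\le L\sqrt{t_0}\,\big(\bar I^{1/2}+\bar J^{1/2}\big).
\]
Taking the norm in $L^2(0,t_0)$ gives $|\bar I^{1/2}-\bar J^{1/2}|\le\frac13(\bar I^{1/2}+\bar J^{1/2})$. Thus $\bar J/4\le\bar I\le4\bar J$. By \eqref{JV} and Lemma \ref{le:start},
\[
\frac\V{40L}\le\frac{\bar I}2=R_f-F(t_0)\le2\V .
\]
Averaging the resulting bound $R_f\ge\V/(40L)$ with $R_f\ge\cL(\rho_0)$ proves the lower bound.

For the upper bound, note that for $t\ge t_0$,
\[
(1+t)I(t)\le(1+t_0)I(t_0)\le(1+3L)\bar I\le16L\V .
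\]
With $\tau=C_0\rho_0$, both $R_f-F(\tau)$ and $F(\tau)-F(2\tau)$ are therefore at most $CL\V$. Proposition \ref{pr:contr} completes the proof. \qed

\subsection{Proof of Proposition \ref{pr:cube}}
The function $f$ is invariant under signed permutations of the coordinates. By Proposition \ref{pr:opt}, so is the centered translate of an optimizer. The expectation of $V$ is an even convex function of the translation, so this centered measure is itself optimal. Call it $Q^*$, let $X\sim Q^*$, and let $\Theta$ be the distribution function of $|X_1|$.

Equation \eqref{stein} reads $\Theta''=-n\Theta^{n-1}\Theta'$ on $(0,\infty)$. Integrating from infinity gives $\Theta'=1-\Theta^n$. Thus $X_1$ has density $\frac12(1-\Theta(|x|)^n)$, and
\[
\E\|X\|_\infty=\int_0^\infty(1-\Theta^n)\,dx=1,\qquad h(Q^*)=n\log2-n\int_0^1\log(1-u^n)\,du=n\log2+O(1).
\]
Since $Z_f=2^nn!/n^n$, Stirling's formula gives $R_f=\log Z_f+n-h(Q^*)=\frac12\log n+O(1)$.

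The variable $\omega=\Theta(\|X\|_\infty)^n$ is uniform on $[0,1]$. As a function of $n\|X\|_\infty$, it has derivative $\Theta^{n-1}(1-\Theta^n)\ge\omega(1-\omega)$. So $f(X)$ is a $1$-Lipschitz function of the logistic variable $\log\frac\omega{1-\omega}$, and $\V\le\Var f(X)\le\pi^2/3$. The same bound holds for any other optimizer $Q$: since $V$ must be affine along the segment joining the two translates for $Q^*$-a.e.\ starting point, and $Q^*$ has full support, integrability of $e^{-V}$ forces $Q=Q^*$.

Finally, the density of $X_1$ is at most $1/2$, so $\sigma_i^2\ge\Var X_1\ge1/3$. The measure $P$ is the law of a uniform point of $[-1,1]^n$ multiplied by an independent Gamma variable of shape $n+1$ and rate $n$. Hence $\Cov(P)=\frac{(n+1)(n+2)}{3n^2}\Id\le\Id$, and $\lambda_1\le3<\rho_0$. \qed

\end{document}
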